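\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}

\begin{document}

\title[A short proof of half-integrality of slopes]{A short proof of half-integrality and the upper bound for slopes of Drinfeld cuspforms of level $\Gamma_1(t^r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q$ be a power of a prime $p$, and consider the Hecke operator $U_t$ on Drinfeld cuspforms of weight $k\geq 2$ and level $\Gamma_1(t^r)$ over $\bF_q(t)$. Hattori recently showed that its finite $t$-adic slopes lie in $\frac{1}{2}\bZ$, are integers when $q$ is odd, and do not exceed $k-2$. In this paper, we give a short and elementary proof of this theorem, by comparing two Laurent coefficients of a single eigenvector.
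\end{abstract}

\maketitle



\section{Introduction}\label{SecIntro}

Fix a prime $p$ and a finite field $\bF_q$ of characteristic $p$. Put $A=\bF_q[t]$ and $F=\bF_q(t)$, and write $\Cinf$ for a completed algebraic closure of $\bF_q((1/t))$. On the algebraic closure $\bar{F}$ of $F$ in $\Cinf$, we choose an extension $v_t$ of the $t$-adic valuation, with $v_t(t)=1$. For integers $k\geq 2$ and $r\geq 1$, we study the space $S_k(\Gamma_1(t^r))$ of rank two Drinfeld cuspforms of weight $k$ for the group
\[
\Gamma_1(t^r)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathit{SL}_2(A)\ \middle|\ a-1,\ c,\ d-1\in t^rA\right\}.
\]
It carries the Hecke operator
\[
(U_tf)(z)=\frac{1}{t}\sum_{\beta\in \bF_q}f\left(\frac{z+\beta}{t}\right),
\]
whose eigenvalues lie in $\bar{F}$. The finite slopes of $U_t$ are the numbers $v_t(\lambda)$, where $\lambda$ runs over its nonzero eigenvalues.

The purpose of this paper is to give a simpler proof of the following theorem of Hattori \cite[Theorem 1.1]{Ha_HI}, which settled conjectures discussed in \cite[\S4]{Ha_GM}.

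\begin{thm}[Theorem \ref{ThmMain}]\label{ThmMainIntro}
	Every finite slope $\alpha$ of $U_t$ on $S_k(\Gamma_1(t^r))$ has the following properties.
	\begin{enumerate}
		\item $2\alpha$ is an integer, and so is $\alpha$ when $q$ is odd.
		\item $\alpha\leq k-2$.
	\end{enumerate}
\end{thm}

Hattori's proof first reduces to $r=1$ by the constancy theorem of \cite{Ha_Const}. In that case, a formula of Bandini--Valentino \cite{BV} represents $U_t$ by a matrix $BD$, where $n=k-2$, $D=\diag(1,t,\ldots,t^n)$ and $B$ is an explicit matrix over $\bF_p$. He realizes $BD$ as the action of an element of the group ring of $\mathit{GL}_2(F)$ on the dual of a symmetric power. He then passes to the Jordan--H\"{o}lder factors, which are described in \cite{BGP} by means of tensor products of Frobenius twists, and shows that on each of them the rank profile matrix \cite{DPS} of $B$ is symmetric. Finally, he computes the Newton polygon by estimating principal minors, in the spirit of Buzzard--Calegari \cite{BC}. To our knowledge, this is the only earlier proof. It also expresses the multiplicities of the slopes in terms of rank profile matrices, which is used in \cite{Ha_Per}. We do not consider multiplicities here.

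We keep Hattori's idea that the theorem comes from a symmetry of $B$ up to a triangular factor, but we apply the symmetry directly to an eigenvector. As a result, we need neither Jordan--H\"{o}lder factors, rank profile matrices nor Newton polygons.

Let us describe the argument. Suppose that $BDz=\lambda z$ and that $S=LB$ is symmetric for some lower unitriangular matrix $L$ over $\bF_p$. Expand the vectors $x=Dz$ and $y=Sx=\lambda Lz$ as Laurent series in a uniformizer, and denote their coefficients in valuation $a$ by $x[a]$ and $y[a]$. Since $S$ has constant entries, we have $y[a]=Sx[a]$, and thus
\[
x[a]\cdot y[b]=x[b]\cdot y[a]
\]
for all $a$ and $b$. For a suitable choice of $a$ and $b$, exactly one coordinate $i$ contributes to the left-hand side. Hence some coordinate $j$ contributes to the right-hand side, and this forces $v_t(\lambda)=\frac{1}{2}(i+j)$. This is the main new step (Theorem \ref{ThmEigenvector}).

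In \S\ref{SecUt}, we write down an $L$ for which $S=LB$ lifts to an integer matrix that becomes symmetric when its $i$-th row is multiplied by $\binom{n}{i}$ for each $i$. These factors may be divisible by $p$. However, it is enough to keep only those coordinates of the eigenvector for which $\binom{n}{i}$ has one suitable $p$-adic valuation, and the common power of $p$ then cancels. Sorting the coordinates in this way is an elementary form of the Jantzen filtration of a Weyl module for $\mathit{SL}_2$ \cite[II.8]{Jan}, though no result on that filtration is used.

In \S\ref{SecLevel}, we include a proof of the reduction to $r=1$, following \cite[Lemma 3.2 and Remark 5.5]{Ha_Const}. Thus, apart from textbook facts, the only result we quote is the Bandini--Valentino formula.

\subsection*{AI disclosure}
This paper was written by Claude, an AI model developed by Anthropic.



\section{Symmetrizable matrices and Laurent coefficients of eigenvectors}\label{SecEigenvector}

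In this section, vectors and matrices are indexed by a finite set $I$ of integers, with its usual order.

\begin{dfn}\label{DfnSymmetrizable}
	We call $S\in M_I(\bF_p)$ symmetrizable if there are elements $h_i\in\bF_p^\times$ $(i\in I)$ such that $h_iS_{i,j}=h_jS_{j,i}$ for all $i,j\in I$.
\end{dfn}

\begin{thm}\label{ThmEigenvector}
	Let $S\in M_I(\bF_p)$ be symmetrizable, let $L\in M_I(\bF_p)$ be lower unitriangular and let $D=\diag(t^i)_{i\in I}$. Suppose that $\lambda\in\bar{F}^\times$ and a nonzero vector $z\in\bar{F}^I$ satisfy
	\[
	SDz=\lambda Lz.
	\]
	Then $v_t(\lambda)=\frac{1}{2}(i+j)$ for some $i,j\in I$.
\end{thm}
\begin{proof}
	Let $E$ be the $v_t$-adic completion of the finite extension of $F$ generated by $\lambda$ and the entries of $z$. It is a local field of characteristic $p$, so that $E=\kappa((\pi))$ for a finite field $\kappa$ and a uniformizer $\pi$. For $w\in E$ and $c\in v_t(E^\times)$, let $w[c]\in\kappa$ be the coefficient in $w$ of the power of $\pi$ of valuation $c$. The map $w\mapsto w[c]$ is $\bF_p$-linear. We have $w[c]=0$ if $c<v_t(w)$, and $w[c]\neq 0$ if $c=v_t(w)$.

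	Put $\alpha=v_t(\lambda)$, $x=Dz$ and $y=Sx=\lambda Lz$. Choose $i\in I$ which attains the minimum
	\[
	\mu=\min_{j\in I}\left(v_t(z_j)+\tfrac{j}{2}\right).
	\]
	We have $x_j=t^jz_j$ and $y_j=\lambda(z_j+\sum_{l<j}L_{j,l}z_l)$, where $v_t(z_l)\geq\mu-\frac{l}{2}>\mu-\frac{j}{2}$ for $l<j$. Hence
	\begin{equation}\label{EqnBounds}
		v_t(x_j)\geq \mu+\tfrac{j}{2},\qquad v_t(y_j)\geq \alpha+\mu-\tfrac{j}{2}\qquad (j\in I),
	\end{equation}
	and both are equalities for $j=i$. Put
	\[
	a=v_t(x_i)=\mu+\tfrac{i}{2},\qquad b=v_t(y_i)=\alpha+\mu-\tfrac{i}{2}.
	\]
	Since $S$ has entries in $\bF_p$, we have $y_j[c]=\sum_l S_{j,l}\,x_l[c]$ for any $c$. With $h_j$ as in Definition \ref{DfnSymmetrizable}, this gives
	\begin{equation}\label{EqnReciprocity}
		\sum_{j\in I}h_j\,x_j[a]\,y_j[b]
		=\sum_{j,l\in I}h_jS_{j,l}\,x_j[a]\,x_l[b]
		=\sum_{j\in I}h_j\,x_j[b]\,y_j[a].
	\end{equation}

	By (\ref{EqnBounds}), we have $x_j[a]=0$ for $j>i$ and $y_j[b]=0$ for $j<i$. Thus the left-hand side of (\ref{EqnReciprocity}) equals $h_i\,x_i[a]\,y_i[b]$, which is nonzero. From the right-hand side, we obtain $j\in I$ with $x_j[b]\neq 0$ and $y_j[a]\neq 0$. For this $j$, (\ref{EqnBounds}) yields
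	\[
	b\geq \mu+\tfrac{j}{2},\qquad a\geq \alpha+\mu-\tfrac{j}{2}.
	\]
	The first inequality says $\alpha\geq\frac{1}{2}(i+j)$, and the second says $\alpha\leq\frac{1}{2}(i+j)$.
\end{proof}



\section{The matrix of $U_t$ in level $\Gamma_1(t)$ and binomial coefficients}\label{SecUt}

Put $n=k-2$. In this section, the indices $i$ and $j$ run over $\{0,\ldots,n\}$, and $\binom{c}{d}$ is understood to be zero if $d<0$ or $d>c$. We write $i\sim j$ for $i\equiv j\bmod q-1$. In that case $p=2$ or $i\equiv j\bmod 2$, so that
\begin{equation}\label{EqnSigns}
	(-1)^i=(-1)^j=(-1)^{ij}\quad\text{in }\bF_p\qquad(i\sim j).
\end{equation}

Define $B,N\in M_{n+1}(\bF_p)$ by $B_{i,j}=N_{i,j}=0$ for $i\not\sim j$ and
\[
B_{i,j}=\delta_{i,j}-\binom{n-i}{j-i}+(-1)^j\binom{n-i}{j},\qquad N_{i,j}=\delta_{i,j}-\binom{i}{j}
\]
for $i\sim j$. We also put
\[
L=\id+N,\qquad S=B+N,\qquad D=\diag(1,t,\ldots,t^n).
\]
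Note that $L$ is lower unitriangular.

The formula of Bandini--Valentino \cite[(4.1)]{BV} (see also \cite[(2.1)]{Ha_GM}) states that $S_k(\Gamma_1(t))$ has a basis $\mathbf{c}_0,\ldots,\mathbf{c}_n$ with
\begin{equation}\label{EqnBV}
	U_t\mathbf{c}_j=t^j\sum_{i=0}^n B_{i,j}\mathbf{c}_i.
\end{equation}
(In \cite{BV}, the operator is normalized as $tU_t$, the index $i$ is written as $j+h(q-1)$ and the term $i=j$ is displayed separately.) Thus $U_t$ is represented by $BD$.

The next lemma is a transposed form of the group ring identity in \cite[Lemma 4.3]{Ha_HI}. We prove it directly.

\begin{lem}\label{LemNB}
	We have $NB=N$, and hence $LB=S$.
\end{lem}
\begin{proof}
	Identify a row vector $(P_0,\ldots,P_n)$ over $\bF_q$ with the polynomial $P(Y)=\sum_jP_jY^j$. For $m\in\bZ$, the sum $\sum_{c\in\bF_q^\times}c^m$ is $-1$ if $q-1$ divides $m$, and zero otherwise. By the binomial theorem and (\ref{EqnSigns}), the $i$-th rows of $N$ and $B$ are therefore
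	\[
	\sum_{c\in\bF_q}(Y+c)^i\qquad\text{and}\qquad Y^i+\sum_{c\in\bF_q^\times}(1+cY)^{n-i}\left(Y^i-(-c^{-1})^{i}\right),
	\]
	respectively. Put $Z_c=Y/(1+cY)$, so that $Z_c-c^{-1}=-c^{-1}/(1+cY)$. By linearity, any row vector $P$ satisfies
	\[
	PB=P+\sum_{c\in\bF_q^\times}(1+cY)^n\left(P(Z_c)-P(Z_c-c^{-1})\right).
	\]
	Hence $PB=P$ whenever the polynomial $P$ is invariant under translation by $\bF_q$. Every row of $N$ has this invariance.
\end{proof}

Write $\binom{n}{i}=p^{\nu_i}h_i$, where $h_i$ is an integer prime to $p$.

\begin{lem}\label{LemBinomial}
	\begin{enumerate}
		\item\label{LemBinomial_Zero} If $i\not\sim j$ or $\nu_i<\nu_j$, then $S_{i,j}=L_{i,j}=0$.
		\item\label{LemBinomial_Sym} If $\nu_i=\nu_j$, then $h_iS_{i,j}=h_jS_{j,i}$.
	\end{enumerate}
\end{lem}
\begin{proof}
	We may assume $i\sim j$ and $i\neq j$. Then $L_{i,j}=-\binom{i}{j}$ and, by (\ref{EqnSigns}), the entry $S_{i,j}$ is the reduction modulo $p$ of the integer
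	\[
	s_{i,j}=(-1)^{ij}\binom{n-i}{j}-\binom{n-i}{j-i}-\binom{i}{j}.
	\]
	Counting pairs of disjoint subsets, and pairs of nested subsets, of a set with $n$ elements gives
	\begin{equation}\label{EqnBinomial}
		\binom{n}{i}\binom{n-i}{j}=\binom{n}{j}\binom{n-j}{i},\qquad
		\binom{n}{i}\binom{i}{j}=\binom{n}{j}\binom{n-j}{i-j}.
	\end{equation}
	These identities, together with the second one with $i$ and $j$ exchanged, show $\binom{n}{i}s_{i,j}=\binom{n}{j}s_{j,i}$. Dividing this equality and the second identity of (\ref{EqnBinomial}) by $p^{\nu_i}$, we obtain
	\[
	h_is_{i,j}=p^{\nu_j-\nu_i}h_js_{j,i},\qquad h_i\binom{i}{j}=p^{\nu_j-\nu_i}h_j\binom{n-j}{i-j}.
	\]
	In both assertions we have $\nu_i\leq\nu_j$, and they follow by reducing these equalities modulo $p$.
\end{proof}



\section{Reduction to level $\Gamma_1(t)$}\label{SecLevel}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathit{GL}_2(F)$ and $\beta\in\bF_q$, put
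\[
(f|\gamma)(z)=\det(\gamma)^{k-1}(cz+d)^{-k}f\left(\frac{az+b}{cz+d}\right),\qquad \xi_\beta=\begin{pmatrix}1&\beta\\0&t\end{pmatrix}.
\]
This is a right action, and $U_tf=\sum_{\beta\in\bF_q}f|\xi_\beta$. The following lemma and the method of its proof are due to Hattori \cite[Lemma 3.2 and Remark 5.5]{Ha_Const}.

\begin{lem}\label{LemLevel}
	Any nonzero eigenvalue $\lambda$ of $U_t$ on $S_k(\Gamma_1(t^r))$ is an eigenvalue of $U_t$ on $S_k(\Gamma_1(t))$.
\end{lem}
\begin{proof}
	For $s\geq 1$, let $G_s$ be the subgroup of $\Gamma_1(t)$ of matrices whose lower left entry is divisible by $t^s$. Take $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G_s$, and consider the permutation $\beta\mapsto\beta'=\beta+b(0)$ of $\bF_q$. Then
	\[
	\gamma_\beta:=\xi_\beta\gamma\xi_{\beta'}^{-1}=\begin{pmatrix}
		a+\beta c& t^{-1}\left(b+\beta d-\beta'(a+\beta c)\right)\\ tc& d-\beta'c
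	\end{pmatrix}
	\]
	lies in $G_{s+1}$, and
	\begin{equation}\label{EqnUtGamma}
		(U_tf)|\gamma=\sum_{\beta\in\bF_q}(f|\gamma_\beta)|\xi_{\beta'}.
	\end{equation}

	The map $\gamma\mapsto d\bmod t^r$ is a homomorphism from $G_r$ to the $p$-group $1+t(A/t^rA)$ with kernel $\Gamma_1(t^r)$. For $\gamma\in G_r$, it takes the same value on $\gamma$ and $\gamma_\beta$. Thus $G_r$ acts on $S_k(\Gamma_1(t^r))$ through a finite $p$-group, and this action commutes with $U_t$ by (\ref{EqnUtGamma}). A finite $p$-group acting on a nonzero vector space in characteristic $p$ fixes a nonzero vector. Hence there is a $G_r$-invariant cuspform $f\neq 0$ with $U_tf=\lambda f$.

	If $f$ is invariant under $G_{s+1}$ for some $s\geq 1$, then (\ref{EqnUtGamma}) shows that $f=\lambda^{-1}U_tf$ is invariant under $G_s$. By descending induction, $f$ is invariant under $G_1=\Gamma_1(t)$. Since vanishing at the cusps can be checked on a subgroup of finite index, we conclude $f\in S_k(\Gamma_1(t))$.
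\end{proof}



\section{Proof of the main theorem}\label{SecMain}

\begin{thm}\label{ThmMain}
	Every finite slope $\alpha$ of $U_t$ on $S_k(\Gamma_1(t^r))$ can be written as
	\[
	\alpha=\frac{i+j}{2},\qquad i,j\in\{0,\ldots,k-2\},\quad i\equiv j\bmod q-1.
	\]
	In particular, it has the following properties.
	\begin{enumerate}
		\item $2\alpha$ is an integer, and so is $\alpha$ when $q$ is odd.
		\item $\alpha\leq k-2$.
	\end{enumerate}
\end{thm}
\begin{proof}
	Write $\alpha=v_t(\lambda)$ with a nonzero eigenvalue $\lambda$ of $U_t$. By Lemma \ref{LemLevel} and (\ref{EqnBV}), there is a nonzero vector $z\in\bar{F}^{n+1}$ with $BDz=\lambda z$. Multiplying by $L$ and using Lemma \ref{LemNB}, we obtain
	\begin{equation}\label{EqnPencil}
		SDz=\lambda Lz.
	\end{equation}
	Among the indices $m$ with $z_m\neq 0$, choose one for which $\nu_m$ is smallest, and put
	\[
	I=\{i\in\{0,\ldots,n\}\mid i\sim m,\ \nu_i=\nu_m\}.
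	\]
	Let $S_I$, $L_I$, $D_I$ be the principal submatrices for $I$, and let $z_I=(z_i)_{i\in I}$, which is nonzero.

	Suppose that $i\in I$, $j\notin I$ and $z_j\neq 0$. By the choice of $m$, we have $i\not\sim j$ or $\nu_i<\nu_j$, and Lemma \ref{LemBinomial} (\ref{LemBinomial_Zero}) gives $S_{i,j}=L_{i,j}=0$. Hence the rows of (\ref{EqnPencil}) indexed by $I$ read
	\[
	S_ID_Iz_I=\lambda L_Iz_I.
	\]
	The matrix $L_I$ is lower unitriangular, and $S_I$ is symmetrizable by Lemma \ref{LemBinomial} (\ref{LemBinomial_Sym}). Therefore Theorem \ref{ThmEigenvector} yields $\alpha=\frac{1}{2}(i+j)$ for some $i,j\in I$. These indices satisfy $i\equiv j\bmod q-1$, so that $i+j$ is even when $q$ is odd. Finally, $i,j\leq n$ gives $\alpha\leq n=k-2$.
\end{proof}



\end{document}
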